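\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Oms}{\Omega^\sharp}
\newcommand{\Omo}{\Omega_{\mathrm{out}}}

\title[A short proof of Szeg\H{o}-Weinberger type inequalities]
{A short proof of reverse Faber-Krahn and Szeg\H{o}-Weinberger type
inequalities for the Robin-Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om$ be a bounded domain with a spherical hole, and consider the Laplacian
in $\Om$ with a Robin condition of parameter $h\in(-\infty,+\infty]$ on the
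boundary of the hole and the Neumann condition elsewhere. Anoop, Bobkov, and
Dr\'abek proved that, for a given hole and a given measure, the concentric shell
maximizes the first eigenvalue. They showed that it also maximizes several
higher eigenvalues among symmetric domains, in certain ranges of the parameters.
We give a short self-contained proof of all these results, including the
equality cases. One trial space argument covers every dimension and symmetry
class, and the required ordering of the spectrum of the shell is obtained from
explicit test functions. In the plane, the proof applies to rotational symmetry
of any order $q\ge2$, and not only to $q=2^\kappa$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $N\ge2$. We write $B_r$ for the open ball in $\R^N$ with radius $r$ and
center $0$, and $S$ for the unit sphere. Given $0<\alpha<\beta$, we put
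$\Oms=B_\beta\setminus\overline{B_\alpha}$ and compare this shell with domains
of the following kind:
\begin{enumerate}[label=$\mathbf{(A)}$]
\item\label{A} $\Om=\Omo\setminus\overline{B_\alpha}$ is a bounded Lipschitz
domain, $\Omo$ is an open set containing $\overline{B_\alpha}$, and
$|\Om|=|\Oms|$.
\end{enumerate}
For $h\in\R\cup\{+\infty\}$, let $\tau_1(\Om)\le\tau_2(\Om)\le\dots$ be the
eigenvalues of
\begin{equation}\tag{$\mathcal{EP}$}\label{EP}
-\Delta u=\tau u~\text{ in }\Om,\qquad
\frac{\partial u}{\partial\eta}+hu=0~\text{ on }\partial B_\alpha,\qquad
\frac{\partial u}{\partial\eta}=0~\text{ on }\partial\Omo,
\end{equation}
where $\eta$ is the exterior unit normal of $\Om$. They are given by
\begin{equation}\label{minimax}
\tau_i(\Om)=\min_{\substack{X\subset H^1(\Om)\\ \dim X=i}}\;
\max_{u\in X\setminus\{0\}}
\frac{\int_\Om|\nabla u|^2\,dx+h\int_{\partial B_\alpha}u^2\,dS}
{\int_\Om u^2\,dx}.
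\end{equation}
The value $h=+\infty$ stands for the Dirichlet condition. In that case, here
and below, admissible functions vanish for $|x|=\alpha$ and the terms
containing $h$ are omitted.

We say that $\Om$ is \emph{symmetric of order $q$} if it is invariant under the
rotation by $2\pi/q$ about the origin in each coordinate plane, and
\emph{centrally symmetric} if $-\Om=\Om$. The earlier results closest to our
subject are as follows.
\begin{enumerate}[wide=12pt,itemsep=4pt]
\item For the Neumann problem, \textsc{Szeg\H{o}} \cite{Sz} and
\textsc{Weinberger} \cite{W} showed that the ball maximizes the second
eigenvalue at fixed measure. Higher eigenvalues of symmetric domains were
studied by \textsc{Hersch} \cite{H2} and \textsc{Ashbaugh \& Benguria}
\cite{AB}, and, in the presence of holes, by \textsc{Anoop, Bobkov, \&
Dr\'abek} \cite{ABD1}.
\item The bound $\tau_1(\Om)\le\tau_1(\Oms)$ is due to \textsc{Hersch}
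\cite{H1} and \textsc{Anoop \& Kumar} \cite{AK} for $h=+\infty$, and to
\textsc{Della Pietra \& Piscitelli} \cite{DPP} for $0<h<+\infty$. Planar
domains with nonspherical holes and $h$ of either sign are treated by
\textsc{Anoop, Bobkov, \& Ghosh} \cite{ABG}.
\item \textsc{Anoop, Bobkov, \& Dr\'abek} \cite{ABD2} proved that bound in
every dimension for all $h\ne0$, together with its analogues for higher
eigenvalues.
\end{enumerate}

Our aim is a simpler proof of the three theorems of \cite{ABD2}. The first one
is \cite[Theorem~1.1]{ABD2}.

\begin{theorem}[Reverse Faber-Krahn inequality]\label{thm1}
Let $\Om$ satisfy \ref{A} and let $h\in\R\cup\{+\infty\}$, $h\neq0$. Then
$\tau_1(\Om)\le\tau_1(\Oms)$, with equality if and only if $\Om=\Oms$.
\end{theorem}

The second one concerns the plane. The choice $q=2^\kappa$ gives all the
assertions of \cite[Theorem~1.3]{ABD2}.

\begin{theorem}\label{thm2}
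Let $N=2$ and let $q\ge2$ be an integer. There exist
$\bar\alpha=\bar\alpha(\beta,q)\in(0,\beta)$,
$\bar h=\bar h(\alpha,\beta,q)<0$, and $h_0=h_0(\alpha,\beta)<0$ with the
following property. If $\Om$ satisfies \ref{A} and is symmetric of order $q$,
and if $2\le i\le q$, then
\begin{equation}\label{SW}
\tau_i(\Om)\le\tau_i(\Oms)
\end{equation}
in each of these cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $h\le\bar h$;
\item $\alpha\ge\bar\alpha$ and $h\in\R\cup\{+\infty\}$;
\item $i\le5$ and $h\in[h_0,+\infty]$.
\end{enumerate}
In each case, equality holds if and only if $\Om=\Oms$.
\end{theorem}

The third one is \cite[Theorem~1.4]{ABD2}.

\begin{theorem}\label{thm3}
Let $N\ge3$. There exist $\bar\alpha=\bar\alpha(N,\beta)\in(0,\beta)$ and
negative numbers $\bar h$, $h_0$, depending only on $N,\alpha,\beta$, with the
following property. Let $\Om$ satisfy \ref{A}, and assume that
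$h\in(-\infty,\bar h]\cup[h_0,+\infty]$ or $\alpha\ge\bar\alpha$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\Om$ is centrally symmetric or symmetric of order $2$, then
\eqref{SW} holds for $i=2$.
\item If $\Om$ is symmetric of order $4$, then \eqref{SW} holds for
$2\le i\le N+2$, and $\tau_2(\Oms)=\dots=\tau_{N+1}(\Oms)$.
\end{enumerate}
In each of these inequalities, equality holds if and only if $\Om=\Oms$.
\end{theorem}

Like \cite{ABD1,ABD2}, we follow \textsc{Weinberger} \cite{W}: a radial profile
of the shell is extended by a constant and multiplied by spherical harmonics.
The argument becomes shorter in three places.

First, \cite{ABD2} builds a trial space for each symmetry class and checks its
orthogonality relations and norms one by one. This takes seven steps in the
plane and relies on the integral identities of \cite{ABD1} when $N\ge3$. We use
symmetry only to see that the spherical sections of $\Om$ integrate polynomials
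of low degree as the whole sphere does. On harmonics of low degree, the
quadratic form of \eqref{EP} then agrees with its average over rotations, which
is diagonal. All three theorems follow from this (Proposition~\ref{prop:main}).

Second, one must know that the second radial eigenvalue of $\Oms$ is not too
low. In \cite{ABD2}, this rests on derivatives of eigenvalues with respect to
$h$, a pointwise comparison of eigenfunctions through the
Sonin-Butlewski-P\'olya theorem, limit theorems for Sturm-Liouville problems,
and the Neumann case from \cite{ABD1}. We use only test functions and Rolle's
theorem (Lemma~\ref{lem:order}).

Third, the pointwise inequality for the profile (Lemma~\ref{lem:v}) is proved
without determining how the shape of the profile changes with $h$.

Several ingredients come from earlier work. Lemmas~\ref{lem:v}
and~\ref{lem:order} and Proposition~\ref{prop:radial} are versions of
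\cite[Lemmas~2.1 and~2.3, Proposition~2.2]{ABD2}, and the comparison of
integrals in Proposition~\ref{prop:radial} is that of \cite{W,ABD1,ABD2}. Our
condition on sections is a continuous form of the spherical designs of
\textsc{Delsarte, Goethals, \& Seidel} \cite{DGS}, and deriving it from a
symmetry group goes back to \textsc{Sobolev} \cite{So}. Averaging trial
functions over rotations is a known device, see \textsc{Laugesen \& Siudeja}
\cite{LS}. Placing the profile itself in the trial space, so that the first
eigenfunction of $\Om$ is never needed, is done for a Steklov-Robin problem by
\textsc{Basak} \cite{B}. Differentiating a radial eigenfunction to raise its
angular degree is classical, see, e.g., \textsc{El Soufi \& Kiwan}
\cite[Lemma~2.1]{EK}; we do it twice. The proofs below assume only the minimax
principle, separation of variables, and basic facts on linear ODEs.

Section~\ref{sec:shell} deals with the shell, Section~\ref{sec:proofs} proves
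the theorems, and Section~\ref{sec:final} contains a few remarks. The two
one-dimensional lemmas are proved in Appendix~\ref{sec:app}.

\section{Spectrum of spherical shells}\label{sec:shell}

Let $H_l$, $l\ge0$, be the space of real spherical harmonics of degree $l$, that
is, of homogeneous harmonic polynomials of degree $l$ restricted to $S$. These
spaces are mutually orthogonal in $L^2(S)$, and $-\Delta_S$ acts on $H_l$ as
multiplication by $L_l=l(l+N-2)$. Put
\[
V_l=H_0\oplus\dots\oplus H_l,\qquad d_l=\dim V_l,\qquad d_{-1}=0.
\]
Then $d_0=1$ and $d_1=N+1$. If $N=2$, then $d_l=2l+1$ for all $l\ge0$.

By separation of variables, the spectrum of \eqref{EP} in $\Oms$ consists of
the numbers $\tau_{l,j}$, $l\ge0$, $j\ge1$, each counted $\dim H_l$ times. Here
$\tau_{l,j}$ is the $j$-th eigenvalue of
\begin{equation}\label{SL}
-v''-\frac{N-1}{r}v'+\frac{L_l}{r^2}v=\tau v~\text{ in }(\alpha,\beta),\qquad
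v'(\alpha)=hv(\alpha),\quad v'(\beta)=0,
\end{equation}
with $v(\alpha)=0$ if $h=+\infty$. Equivalently, it is the $j$-th minimax value
of
\[
R_l(v)=\frac{\int_\alpha^\beta\big(v'^2+L_lr^{-2}v^2\big)r^{N-1}\,dr
+h\alpha^{N-1}v^2(\alpha)}{\int_\alpha^\beta v^2r^{N-1}\,dr}.
\]
Thus $\tau_{l,j}$ is nondecreasing in $l$, in $j$, and in
$h\in(-\infty,+\infty]$. In particular, $\tau_1(\Oms)=\tau_{0,1}$. An
eigenfunction for $\tau_{l,1}$ can be taken positive in $(\alpha,\beta)$. No
eigenfunction vanishes at $\beta$, by uniqueness for the Cauchy problem.

The following lemma is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:v}
Let $(h,l)\ne(0,0)$, let $v$ be a positive eigenfunction for $\tau_{l,1}$, and
put $f(r)=L_lr^{-2}-\tau_{l,1}$. Then
\[
f(r)v^2(r)>f(\beta)v^2(\beta)\qquad\text{for all }r\in(\alpha,\beta).
\]
\end{lemma}

\begin{proposition}\label{prop:radial}
In the setting of Lemma~\ref{lem:v}, put $G(r)=v(\min\{r,\beta\})$ for
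$r\ge\alpha$. If $\Om\ne\Oms$ satisfies \ref{A}, then, with $r=|x|$,
\begin{equation}\label{radial}
\int_\Om\big(G'^2+fG^2\big)\,dx+h\int_{\partial B_\alpha}G^2\,dS<0.
\end{equation}
\end{proposition}

\begin{proof}
Put $E=G'^2+fG^2$ and $c=f(\beta)v^2(\beta)$. We have $E>c$ in $(\alpha,\beta)$
by Lemma~\ref{lem:v}, and $E\le c$ in $[\beta,+\infty)$ since $f$ is
nonincreasing. The sets $\Om\setminus\Oms\subset\{|x|\ge\beta\}$ and
$\Oms\setminus\Om$ have the same measure. This measure is positive, because
open sets that differ by a null set have the same closure, and a Lipschitz
domain is the interior of its closure. Since $R_l(v)=\tau_{l,1}$, the left-hand
side of \eqref{radial} would vanish with $\Oms$ in place of $\Om$. It is
therefore equal to
\[
\int_\Om E\,dx-\int_{\Oms}E\,dx
=\int_{\Om\setminus\Oms}(E-c)\,dx-\int_{\Oms\setminus\Om}(E-c)\,dx<0.
\qedhere
\]
\end{proof}

It remains to locate $\tau_{l,1}$ in the spectrum of $\Oms$. The proof of the
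next lemma is also in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:order}
Let $l\ge1$. Then $\tau_{l,1}<\tau_{0,2}$ in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $h\le-L_l\,\alpha^{1-N}\int_\alpha^\beta r^{N-3}\,dr$;
\item $(\beta/\alpha)^{N-1}\le3/2$, $L_l(\beta-\alpha)^2\le\alpha^2$, and
$h\in\R\cup\{+\infty\}$;
\item $l=2$ and $h\in[h_0,+\infty]$, for some $h_0=h_0(N,\alpha,\beta)<0$.
\end{enumerate}
\end{lemma}

If $\tau_{l,1}<\tau_{0,2}$, then monotonicity gives $\tau_{m,j}\ge\tau_{l,1}$
whenever $j\ge2$ or $m>l$. Hence the spectrum of $\Oms$ begins with
$\tau_{0,1},\dots,\tau_{l,1}$, counted with their multiplicities, and we obtain
the following.

\begin{corollary}\label{cor:order}
In each case of Lemma~\ref{lem:order}, we have $\tau_i(\Oms)=\tau_{m,1}$ for
$0\le m\le l$ and $d_{m-1}<i\le d_m$.
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

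Let $t\ge0$ be an integer. We call $\Om$ \emph{$t$-balanced} if
\begin{equation}\label{balanced}
\int_S\mathbf 1_\Om(r\omega)P(\omega)\,d\omega=0
\end{equation}
for every $r>\alpha$ and every polynomial $P$ of degree at most $t$ with zero
mean over $S$. Every domain is $0$-balanced.

\begin{lemma}\label{lem:sym}
The domain $\Om$ is $t$-balanced in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $N=2$, $\Om$ is symmetric of order $q$, and $t=q-1$;
\item $\Om$ is centrally symmetric or symmetric of order $2$, and $t=1$;
\item $\Om$ is symmetric of order $4$, and $t=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a complex polynomial $P$ satisfies $P\circ T=cP$, where $c\ne1$
and $T$ is an orthogonal map preserving $\Om$. The substitution
$\omega\mapsto T\omega$ shows that $P$ has zero mean and satisfies
\eqref{balanced}. So it suffices to check that, on $S$, such polynomials and
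the constants span all polynomials of degree at most $t$.

In case (i), take $(x_1\pm\mathrm{i}x_2)^j$ with $1\le j\le q-1$. In case (ii),
take $x_1,\dots,x_N$. In case (iii), let $j,k,m$ denote distinct indices. The
quarter turn in the plane $(x_j,x_k)$ changes the sign of $x_jx_k$,
$x_j^2-x_k^2$, and $x_jx_kx_m$, while the half turn changes the sign of $x_j$,
$x_j^3$, and $x_jx_k^2$. Together with $1$ and $|x|^2$, these span the
polynomials of degree at most $3$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $\Om\ne\Oms$ satisfy \ref{A} and be $t$-balanced, and let $(h,l)\ne(0,0)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $2l\le t$, then $\tau_{d_l}(\Om)<\tau_{l,1}$.
\item If $l\ge1$ and $2l-1\le t$, then $\tau_{d_{l-1}+1}(\Om)<\tau_{l,1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be as in Proposition~\ref{prop:radial}. For $Y\in V_l$, the function
$u(r\omega)=G(r)Y(\omega)$ is admissible in \eqref{minimax}. The linear map
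$Y\mapsto u$ is injective, since $\Om$ contains a thin shell around
$\overline{B_\alpha}$. In polar coordinates,
\[
\int_\Om\big(|\nabla u|^2-\tau_{l,1}u^2\big)\,dx
+h\int_{\partial B_\alpha}u^2\,dS=D(Y,Y),
\]
where
\begin{gather*}
D(Y,Z)=\int_S\big(a\,YZ+b\,\nabla_SY\cdot\nabla_SZ\big)\,d\omega,\qquad
b(\omega)=\int_\alpha^\infty\mathbf 1_\Om(r\omega)\,G^2r^{N-3}\,dr,\\
a(\omega)=h\alpha^{N-1}G^2(\alpha)
+\int_\alpha^\infty\mathbf 1_\Om(r\omega)
\big(G'^2-\tau_{l,1}G^2\big)r^{N-1}\,dr.
\end{gather*}
By \eqref{minimax}, we have $\tau_i(\Om)<\tau_{l,1}$ as soon as $D$ is negative
definite on an $i$-dimensional subspace of $V_l$.

Let $\bar D$ be the form obtained from $D$ by replacing $a$ and $b$ with their
means $\bar a$ and $\bar b$ over $S$. For $Y\in H_m$ and $Z\in H_n$,
\[
\bar D(Y,Z)=(\bar a+L_m\bar b)\int_SYZ\,d\omega .
\]
Inequality \eqref{radial} says exactly that $\bar a+L_l\bar b<0$. Since
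$\bar b\ge0$, it follows that $\bar D$ is negative definite on $V_l$. Moreover,
the spaces $H_m$ are mutually $\bar D$-orthogonal.

By \eqref{balanced} and Fubini's theorem, $\int_SaP=\bar a\int_SP$ and
$\int_SbP=\bar b\int_SP$ for all polynomials $P$ of degree at most $t$. For
$Y\in H_m$ and $Z\in H_n$, regarded as homogeneous polynomials, both $YZ$ and
$\nabla_SY\cdot\nabla_SZ=\nabla Y\cdot\nabla Z-mn\,YZ$ are polynomials of degree
at most $m+n$ on $S$. Hence
\begin{equation}\label{DD}
D=\bar D\quad\text{on }H_m\times H_n\quad\text{whenever }m+n\le t.
\end{equation}

(a) By \eqref{DD}, $D$ coincides with $\bar D$ on $V_l$, so it is negative
definite there.

(b) By \eqref{DD}, $D$ is negative definite on $V_{l-1}$, and $V_{l-1}$ is
$D$-orthogonal to $H_l$. Take any $Y\in H_l\setminus\{0\}$. Replacing $Y$ by
$Y\circ T$ in $D(Y,Y)$, where $T\in SO(N)$, amounts to replacing $a,b$ by
$a\circ T^{-1},b\circ T^{-1}$. The average of $D(Y\circ T,Y\circ T)$ over
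$SO(N)$ is therefore $\bar D(Y,Y)<0$. Thus $D(Z,Z)<0$ for some
$Z=Y\circ T\in H_l$, and $D$ is negative definite on $V_{l-1}\oplus\R Z$.
\end{proof}

All the inequalities are equalities when $\Om=\Oms$. We now assume that
$\Om\ne\Oms$ and show that they are strict.

\subsection{Proof of Theorem~\ref{thm1}}
Proposition~\ref{prop:main}\,(a) with $l=t=0$ gives
$\tau_1(\Om)<\tau_{0,1}=\tau_1(\Oms)$. \qed

\subsection{Proof of Theorem~\ref{thm2}}
By Lemma~\ref{lem:sym}, $\Om$ is $(q-1)$-balanced. Let $2\le i\le q$ and
$m=\lfloor i/2\rfloor$. If $i$ is odd, then $i=d_m$ and $2m\le q-1$. If $i$ is
even, then $i=d_{m-1}+1$ and $2m-1\le q-1$. In both cases,
Proposition~\ref{prop:main} yields $\tau_i(\Om)<\tau_{m,1}$.

Now use Lemma~\ref{lem:order} with $l=\lfloor q/2\rfloor$. Let $\bar h$ be the
bound in its case (i), and choose $\bar\alpha$ so that its case (ii) holds for
all $\alpha\in[\bar\alpha,\beta)$. Let $h_0$ be the constant from its case
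(iii), where $l=2$, and note that $m\le2$ if $i\le5$. In each case of the
theorem, Corollary~\ref{cor:order} gives $\tau_{m,1}=\tau_i(\Oms)$. \qed

\subsection{Proof of Theorem~\ref{thm3}}
Choose $\bar h$, $\bar\alpha$, $h_0$ in the same way from Lemma~\ref{lem:order}
with $l=2$. By Corollary~\ref{cor:order},
\[
\tau_2(\Oms)=\dots=\tau_{N+1}(\Oms)=\tau_{1,1},\qquad
\tau_{N+2}(\Oms)=\tau_{2,1}.
\]
In case (1), $\Om$ is $1$-balanced, and Proposition~\ref{prop:main}\,(b) with
$l=1$ gives $\tau_2(\Om)<\tau_{1,1}$. In case (2), $\Om$ is $3$-balanced. Part
(a) with $l=1$ gives $\tau_2(\Om)\le\dots\le\tau_{N+1}(\Om)<\tau_{1,1}$, and
part (b) with $l=2$ gives $\tau_{N+2}(\Om)<\tau_{2,1}$. \qed

\section{Final comments and remarks}\label{sec:final}

\begin{enumerate}[label={\rm(\arabic*)}]
\item In Theorems~\ref{thm2} and~\ref{thm3}, symmetry may be replaced by the
corresponding condition \eqref{balanced}. Unlike the orthogonality assumptions
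discussed in \cite[Remark~3.2]{ABD2}, this condition does not involve the first
eigenfunction of $\Om$.
\item Other symmetry groups need no new argument. For example, the rotation
group of the icosahedron has no nonzero invariant harmonics of degrees
$1,\dots,5$, see \cite{So}. A domain in $\R^3$ invariant under this group is
thus $5$-balanced, and \eqref{SW} holds for $2\le i\le d_2=9$ in the parameter
range of Theorem~\ref{thm3}.
\item The restrictions on $h$ and $\alpha$ enter only through
Corollary~\ref{cor:order}. We do not address the question, raised in
\cite[Section~5]{ABD2}, of whether they can be dropped for $i\le N+2$.
\end{enumerate}

\appendix
\section{}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:v}]
The equation in \eqref{SL} reads $(r^{N-1}v')'=r^{N-1}fv$. Since $v'(\beta)=0$,
\begin{equation}\label{vprime}
r^{N-1}v'(r)=-\int_r^\beta f(s)v(s)s^{N-1}\,ds.
\end{equation}
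If $l\ge1$, then $f$ is strictly decreasing. If $l=0$, then $f$ is a nonzero
constant: otherwise $v$ would be a positive constant, which forces $h=0$.

Fix $r\in(\alpha,\beta)$. If $f$ has a zero in $(r,\beta)$, then
$f(r)>0>f(\beta)$ and the claim is clear. If not, \eqref{vprime} shows that
$fv'<0$ in $(r,\beta)$, so that $(fv^2)'=f'v^2+2fvv'<0$ there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
We write $\tau_{l,j}(h)$ to show the dependence on $h$, and put
\[
\nu=\tau_{0,1}(+\infty),\qquad\mu=\tau_{0,2}(0),\qquad
\delta=\beta-\alpha,\qquad\rho=(\beta/\alpha)^{N-1}.
\]
For $h\in\{0,+\infty\}$, removing the weight $r^{N-1}$ changes $R_0$ by a factor
between $1/\rho$ and $\rho$. Comparison with the eigenvalues of $-v''$ gives
\begin{equation}\label{flat}
\frac{\pi^2}{4\rho\delta^2}\le\nu\le\frac{\rho\pi^2}{4\delta^2},\qquad
\mu\ge\frac{\pi^2}{\rho\delta^2}.
\end{equation}
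Every two-dimensional space of test functions contains a nonzero function
vanishing at $\alpha$. Hence
\begin{equation}\label{interlace}
\tau_{0,2}(h)\ge\nu>0\qquad\text{for all }h.
\end{equation}

(i) The assumption means that $R_l(1)\le0$. So $\tau_{l,1}\le0<\tau_{0,2}$.

(ii) If $h\le0$, then $\tau_{0,1}\le0$ and $\tau_{0,2}\ge\nu$. If $h\ge0$, then
$\tau_{0,1}\le\nu$ and $\tau_{0,2}\ge\mu$. Using \eqref{flat} with $\rho\le3/2$,
and then $R_l\le R_0+L_l/\alpha^2$, we get
\[
\tau_{0,2}-\tau_{0,1}\ge\min\{\nu,\mu-\nu\}\ge\frac{\pi^2}{6\delta^2}
>\frac{L_l}{\alpha^2}\ge\tau_{l,1}-\tau_{0,1}.
\]

(iii) Let $u$ be an eigenfunction for $\mu$, so that
$u''+\frac{N-1}{r}u'+\mu u=0$ and $u'(\alpha)=u'(\beta)=0$. Put
\[
z=r\Big(\frac{u'}{r}\Big)'=-\mu u-N\frac{u'}{r}.
\]
Differentiating the last expression, we find
\begin{equation}\label{z}
\frac{z'}{r}+\frac{Nz}{r^2}=-\mu\frac{u'}{r}.
\end{equation}
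Applying $r\frac{d}{dr}$ to \eqref{z} gives
$z''+\frac{N-1}{r}z'-\frac{2N}{r^2}z=-\mu z$. This is the equation in
\eqref{SL} with $l=2$ and $\tau=\mu$. At the outer endpoint,
$z(\beta)=-\mu u(\beta)\ne0$, and $z'(\beta)=-Nz(\beta)/\beta$ by \eqref{z}.

Since $u'/r$ vanishes at $\alpha$ and at $\beta$, Rolle's theorem provides
$\gamma\in(\alpha,\beta)$ with $z(\gamma)=0$. The function
$\zeta=z\mathbf 1_{[\gamma,\beta]}$ is thus admissible for every $h$, and
$\mu_0=R_2(\zeta)$ does not depend on $h$. Integrating by parts, we obtain
\[
\tau_{2,1}(h)\le\mu_0
=\mu-\frac{N\beta^{N-2}z^2(\beta)}{\int_\gamma^\beta z^2r^{N-1}\,dr}<\mu
\qquad\text{for all }h.
\]
Finally, choose $C>0$ such that
$\alpha^{N-1}v^2(\alpha)\le C\int_\alpha^\beta(v'^2+v^2)r^{N-1}\,dr$ for all
$v\in H^1(\alpha,\beta)$. For $-1/C<h_0<0$ and $h\ge h_0$, the minimax principle
gives
\[
\tau_{0,2}(h)\ge\tau_{0,2}(h_0)\ge(1+Ch_0)\mu+Ch_0 .
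\]
The right-hand side exceeds $\mu_0$ when $h_0$ is close enough to $0$.
\end{proof}

\end{document}
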